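\documentclass[10pt]{amsart}
\usepackage{latexsym,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\ext}{{\R^n\backslash\K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cd}{\,\cdot\,}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The sharp condition on the obstacle]
{Global existence for quadratic Dirichlet-wave equations in high
dimensions: the sharp condition on the obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper identifies the obstacles outside of which quasilinear wave
equations with quadratic nonlinearities have global small solutions in
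dimensions $n\ge4$. Let $\K\subset\R^n$ be the closure of a bounded open set
with smooth boundary, and suppose that $\ext$ is connected. After rescaling,
$\K\subset\{|x|<1\}$. We study
\begin{equation}\label{eq}
\begin{cases}
\Box u=Q(u,u',u''),\quad (t,x)\in\R_+\times\ext,\\
u(0,\cd)=f,\quad\partial_tu(0,\cd)=g,\\
u(t,\cd)|_{\partial\K}=0.
\end{cases}
\end{equation}
The unknown is $u=(u^1,\dots,u^D)$, its space-time gradient is
$u'=\partial u$, and $(\Box u)^I=(\partial_t^2-c_I^2\Delta)u^I$ with arbitrary
speeds $c_I>0$. With $\partial_0=\partial_t$, the nonlinearity is
\begin{equation}\label{Q}
Q^I=A^I(u,u')+\sum_{J=1}^D\sum_{j,k=0}^nB^{IJ,jk}(u,u')\partial_j\partial_ku^J,
\quad B^{IJ,jk}=B^{JI,jk}=B^{IJ,kj}.
\end{equation}
Here $A$ and $B$ are smooth, $A$ vanishes to second order at the origin, and
$B(0,0)=0$. In four dimensions we exclude the terms $u^Ju^K$, as one must even
without an obstacle:
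\begin{equation}\label{four}
(\partial_u^2A)(0,0)=0\quad\text{if }n=4.
\end{equation}
Smooth functions are understood to be smooth up to the boundary. Smooth data
are called \emph{compatible} if all of the functions $\partial_t^ku(0,\cd)$,
computed formally from the equation, vanish on $\partial\K$.

Let $H$ be the Dirichlet realization of $-\Delta$ on $L^2(\ext)$, and let
$R(\lambda)=(H-\lambda^2)^{-1}$ for $\operatorname{Im}\lambda>0$. By the
limiting absorption principle \cite[Chapter 9]{Taylor}, if
$\chi\in C_0^\infty(\R^n)$, then $\chi R(\lambda)\chi:L^2\to H^1$ extends
continuously to $\{\operatorname{Im}\lambda\ge0\}\backslash\{0\}$, and for real
$\lambda\neq 0$ the operator $R(\lambda)$ gives the unique outgoing solution of
the Helmholtz equation. Our condition on $\K$ is a polynomial bound: for each
$\chi\in C^\infty_0(\R^n)$ there are $C$ and $\nu$ with
\begin{equation}\label{P}\tag{P}
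\|\chi R(\lambda)\chi\|_{L^2\to L^2}\le C\lambda^\nu,\quad\lambda\ge1.
\end{equation}
We write $Z$ for the vector fields $\partial_j$ and
$\Omega_{jk}=x_j\partial_k-x_k\partial_j$, and $Z_x$ for these with
$\partial_t$ omitted.

\begin{theorem}\label{thmA}
Let $n\ge4$ and $s>1/2$. Assume \eqref{Q}, \eqref{four} and \eqref{P}. There
are $N$ and $\eps_0>0$ such that, whenever $(f,g)$ are smooth, compatible and
satisfy
\begin{equation}\label{data}
\sum_{|\alpha|\le N}\Bigl(\|\la x\ra^{s-1}Z_x^\alpha f\|_2
+\|\la x\ra^sZ_x^\alpha\nabla f\|_2+\|\la x\ra^sZ_x^\alpha g\|_2\Bigr)
\le\eps\le\eps_0,
\end{equation}
the problem \eqref{eq} has a unique smooth global solution. It obeys
$\sum_{|\alpha|\le2}\int_0^\infty\|\partial^\alpha u(t,\cd)\|_\infty\,dt\le C\eps$.
\end{theorem}

The hypothesis \eqref{P} cannot be weakened at all. To show this we use the
following unit speed system, which is semilinear, purely quadratic, and
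involves only $u'$:
\begin{equation}\label{sys}
\begin{aligned}
\Box u^1&=0, &\quad \Box u^2&=(\partial_tu^1)^2-|\nabla u^1|^2,\\
\Box u^3&=\partial_tu^1\,\partial_tu^2, &
\Box u^4&=|\partial u^4|^2+(\partial_tu^3)^2.
\end{aligned}
\end{equation}
We also use the unit speed scalar equation
\begin{equation}\label{scal}
\Box u=2(1-u_t)\nabla u\cdot\nabla u_t-u_t(2-u_t)\Delta u+|\nabla u|^2u_{tt}
+a(u)(1-u_t)^2u_t.
\end{equation}
If $a$ is smooth and $a(0)=0$, both satisfy \eqref{Q} and \eqref{four}.

\begin{theorem}\label{thmB}
Let $n\ge3$, and suppose that \eqref{P} fails. There is a ball $\mathcal B$
with the following properties.
\begin{enumerate}
\item[(i)] For all $N$ and $\delta>0$ there are arbitrarily small $\eps>0$ and
smooth compatible data, supported in $\mathcal B$ and of size at most $\eps$ in
$H^N\times H^N$, for which the Dirichlet problem for \eqref{sys} has no smooth
solution on $[0,\eps^{-3-\delta}]$.
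\item[(ii)] There are a function $a\in C^\infty(\R)$, vanishing to infinite
order at $0$, and a sequence of smooth compatible data, supported in
$\mathcal B$ and tending to $0$ in $C^\infty$, for which the Dirichlet problem
for \eqref{scal} has no smooth global solution.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
For $n\ge4$, the following are equivalent: the bound \eqref{P}; small data
global existence, in the sense of Theorem \ref{thmA}, for every system
satisfying \eqref{Q} and \eqref{four}; the same for every such scalar
equation; the same for the single system \eqref{sys}.
\end{corollary}

Nontrapping obstacles satisfy \eqref{P} with $\nu=-1$
\cite{MelSj,Vainberg}, and \eqref{P} leaves room for weak trapping of the kind
studied by Ikawa \cite{Ikawa}. It fails for a bowl, an obstacle diffeomorphic to
a ball; see \S\ref{sec:quasi}.

For exterior domains, global existence with quadratic nonlinearities was
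obtained by Shibata--Tsutsumi \cite{ST} when $n\ge6$, and by Hayashi
\cite{Hayashi} outside a ball when $n\ge4$. Our starting point is the theorem
of Metcalfe--Sogge \cite{MS}, which covers nontrapping obstacles, $n\ge4$ and
$Q=Q(u',u'')$. Their smallness condition implies \eqref{data} with $s=1$, so
Theorem \ref{thmA} contains their result. They also observe that their proof
tolerates a loss of derivatives in the local energy decay, as in their
three-dimensional work \cite{MS05}. For star-shaped obstacles and
$Q=Q(u',u'')$, no weight $\la x\ra^s$ is needed \cite{MS06}; we do not recover
that refinement.

When $Q$ depends on $u$, the results under \eqref{four}, which go back to
H\"ormander \cite{Hor} in $\R^4$, are those of Metcalfe--Sogge \cite{MS10} for
scalar equations and of Metcalfe--Morgan \cite{MM} for four-dimensional
multiple speed systems. Both require a star-shaped obstacle and compactly
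supported data, and both anticipate that the geometric hypothesis can be
relaxed. Theorem \ref{thmA} confirms this. Without \eqref{four},
Helms--Metcalfe \cite{HM} proved almost global existence for $n=4$, assuming
local energy decay with a loss of derivatives.

We know of no earlier result showing that trapping by an obstacle causes small
solutions to break down. In general relativity, Keir \cite{Keir} suggested that
stable trapping should lead to nonlinear instability. There is numerical
evidence of turbulence in \cite{BCPS}, and Kehle--Moschidis \cite{KM} have used
quasimodes to prove weakly turbulent behavior for a quasilinear equation on
Schwarzschild--AdS.

We add two comments on sharpness. First, Theorem \ref{thmA} is false for
$s<1/2$. Take $n=5$, $\Box u=u^2$, $f=0$ and $g=\eps|x|^{-q}$ for large $x$,
with $s+\frac52<q<3$. Test the equation against $\psi=\gamma(t/R,x/R)^4$, where
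$\gamma\ge0$ is a bump function supported in $\{|t|<1<|x|<2\}$. This gives
$\eps R^{5-q}\lesssim\iint|\Box\psi|^2/\psi\lesssim R^2$, which is false for
large $R$. Second, the function $a$ in Theorem \ref{thmB} depends on $\K$. We
do not know whether a scalar equation with purely quadratic $Q(u',u'')$ can
serve in its place. The quadratic part of \eqref{scal} does satisfy the null
condition, which is of interest for $n=3$.

The proof of Theorem \ref{thmA} does not use the scaling vector field. Its main
ingredient is a family of estimates, integrable in time, which lose a fixed
number of derivatives. These extend the boundary term estimate
\cite[Lemma 5.1]{MS} from a bounded region to all of space. The loss is
recovered by interpolation with a crude high order energy bound, in the spirit
of Klainerman \cite{Kl80} and of \cite{ST}. For Theorem \ref{thmB}, we show that
failure of \eqref{P} produces waves which stay near $\K$ for longer than any
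power of their frequency, and we amplify these waves resonantly.

Section \ref{sec:energy} contains the energy estimates. In \S\ref{sec:local} we
deduce local decay from \eqref{P}, and in \S\ref{sec:decay} we prove the global
decay estimates. Theorem \ref{thmA} is proved in \S\ref{sec:A}. Quasimodes are
constructed in \S\ref{sec:quasi}, and Theorem \ref{thmB} is proved in
\S\ref{sec:B}.

\section{Energy Type Estimates}\label{sec:energy}

Through \S\ref{sec:A} we assume $n\ge4$. Put $\kappa=(n-1)/2$, and let $p=2$ if
$n=4$ and $p=1$ if $n\ge5$. Fix a smooth radial function $\beta$ with $\beta=0$
for $|x|\le5/4$ and $\beta=1$ for $|x|\ge3/2$. Divide the spatial domain, which
is $\ext$ or $\R^n$ according to context, into the shells
$\Sigma_1=\{|x|\le2\}$ and $\Sigma_j=\{j\le|x|\le j+1\}$, $j\ge2$. We set
$$|h|_k=\sum_{|\alpha|\le k}|Z^\alpha h|,\qquad
[h]_k(t,j)=\sup_{x\in\Sigma_j}|h|_k(t,x),\qquad
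Yb(t)=\Bigl(\sum_{j\ge1}j\,b(t,j)^2\Bigr)^{1/2},$$
the last for any function $b$ of $(t,j)$. Recall that $Z$ commutes with $\Box$
and that $[Z,\partial]$ is a constant combination of the $\partial_j$.

For $|x|\ge2$, the quantity $|h|_k$ is uniformly equivalent to the sum of the
derivatives of $h$ of order at most $k$ in the variables
$(t,r,\omega)\in\R\times\R\times S^{n-1}$. Sobolev embedding in $(r,\omega)$
therefore gives the familiar bound
\begin{equation}\label{sob}
[h]_k(t,j)\lesssim j^{-\kappa}\bigl\||h|_{k+n}(t,\cd)\bigr\|_{L^2(\Sigma_j)}.
\end{equation}
If $h$ has bounded support, integration along rays gives
$r^{(n-2)/2}\|h(r\cd)\|_{L^2(S^{n-1})}\lesssim\|\nabla h\|_2$ for $r\ge1$.
Together with Poincar\'e's inequality on $\Sigma_1\cup\Sigma_2$, this yields
\begin{equation}\label{hardy}
\|h\|_{L^2(\Sigma_j)}\lesssim j^{1/2}\|\nabla h\|_2,\qquad\text{and so}\qquad
\|h_1h\|_2\lesssim Y[h_1]_0\,\|\nabla h\|_2.
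\end{equation}

Let $M$ be a large even integer and $m=M/2+2$. We abbreviate the second order
operator in \eqref{Q} by $B\partial^2$.

\begin{lemma}\label{lem:Q}
Suppose $|u|_m\le1$, and let $\Gamma$ stand for either $\partial$ or $Z$. For
$|\alpha|\le M$,
\begin{equation}\label{Q1}
|\Gamma^\alpha Q-B\partial^2\Gamma^\alpha u|\lesssim
|u|_m\sum_{|\gamma|\le M}|\Gamma^\gamma u'|
+\bigl(|u'|_m+|u|_m^p\bigr)\sum_{|\gamma|\le M}|\Gamma^\gamma u|.
\end{equation}
If $|\alpha|\le M-1$, the same bound holds for $|\Gamma^\alpha Q|$. For
$l\le M$ we have $|Q|_l\lesssim|u|_m|u|_{l+2}$, and if $|u|_{l+2}\le1$, then
\begin{equation}\label{Q2}
|Q|_l\lesssim|u|_{l+2}|u'|_{l+2}+|u|_{l+2}^{p+1}.
\end{equation}
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{four}, $Q$ is a sum of terms of two types, with
smooth coefficients $b$. The first is $b(u,u')V_1V_2$, where $V_1$ is a
component of $u$ or $u'$, and $V_2$ is a component of $u'$ or $u''$. The second
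is $b(u)V_1\cdots V_{p+1}$, where each $V_i$ is a component of $u$. Expand
$\Gamma^\alpha Q$ by the Leibniz and chain rules. In each product, all factors
but the one carrying the most vector fields are $O(|u|_m)$.

If that leading factor comes from $u'$ or $u''$, the product is bounded by the
first term in \eqref{Q1}. The only exception is $B\Gamma^\alpha\partial^2u$ with
$|\alpha|=M$, which equals $B\partial^2\Gamma^\alpha u$ up to acceptable
commutators. If the leading factor is $\Gamma^\gamma u$, the other factors
include either a derivative of $V_2$ from a term of the first type, or $p$
factors that are $O(|u|_m)$. This gives the second term in \eqref{Q1}. The
remaining assertions are read off from the same expansion.
\end{proof}

Define
$$\eta(t)=\sup_j[u]_m+Y[u']_m+\bigl(\sup_j[u]_m\bigr)^{p-1}Y[u]_m,\qquad
E_\Gamma(t)=\sum_{|\alpha|\le M}\|\Gamma^\alpha u'(t,\cd)\|_2.$$
By \eqref{hardy}, the right side of \eqref{Q1} has $L^2$ norm
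$O(\eta E_\Gamma)$.

\begin{proposition}\label{prop:energy}
Let $u$ be a smooth solution of \eqref{eq} on $[0,T]$ with bounded support, and
suppose that $\sup_{[0,T]}\eta$ is smaller than a constant depending on $M$,
$\K$ and the equation. Then
\begin{equation}\label{energy}
E_Z(t)\le C(1+t)\exp\Bigl(C\int_0^t\eta\Bigr)E_Z(0).
\end{equation}
\end{proposition}

\begin{proof}
Since $B$ is small and symmetric, and the first derivatives of $B(u,u')$ are
$O(\eta)$, the usual energy inequality \cite[Lemma 2.1]{MS} applies. For $w$ of
bounded support vanishing on $\partial\K$, it gives
\begin{equation}\label{basic}
\|w'(t)\|_2\lesssim\|w'(0)\|_2+\int_0^t
\bigl(\|(\Box-B\partial^2)w\|_2+\eta\|w'\|_2\bigr)\,d\tau.
\end{equation}
We first take $w=\partial_t^ju$, $j\le M$. Elliptic regularity for the Dirichlet
problem, with $c_I^2\Delta\partial_t^ju^I=\partial_t^{j+2}u^I-\partial_t^jQ^I$,
shows that
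$$E_\partial\lesssim\sum_{j\le M}\|\partial_t^ju'\|_2
+\sum_{|\alpha|\le M-1}\|\partial^\alpha Q\|_2.$$
The last sum is $O(\eta E_\partial)$ and can be absorbed. Thus \eqref{Q1},
\eqref{basic} and Gronwall's inequality give
$E_\partial(t)\lesssim E_\partial(0)\exp(C\int_0^t\eta)$.

Next take $w=\beta Z^\alpha u$, $|\alpha|\le M$. The commutator
$[\Box-B\partial^2,\beta]Z^\alpha u$ is supported in $\Sigma_1$ and involves at
most $M+1$ derivatives of $u$, so its $L^2$ norm is $O(E_\partial)$. The part of
$E_Z$ coming from $\Sigma_1$ is also $O(E_\partial)$. Hence
$$E_Z(t)\lesssim E_Z(0)+E_\partial(t)+\int_0^t(E_\partial+\eta E_Z)\,d\tau,$$
and Gronwall's inequality gives \eqref{energy}.
\end{proof}

What matters in \eqref{energy} is that the power of $1+t$ does not depend on
$M$.

\section{Local Decay Estimates}\label{sec:local}

In this section and the next, $\Box=\partial_t^2-\Delta$ is scalar. Other speeds
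are covered by rescaling $t$, which changes all of our norms by bounded factors.
We may assume $s\le1$ in Theorem \ref{thmA}, and we fix
$$\sigma=\tfrac14\bigl(s-\tfrac12\bigr)\in(0,\tfrac18].$$
It is well understood that resolvent bounds imply local decay with a loss of
derivatives; see Burq \cite{Burq}. We prove the version that we need, using an
identity of Vodev \cite{Vodev}. Fix $\chi\in C_0^\infty(\R^n)$ equal to $1$ for
$|x|\le3$, and set $R_\chi(\lambda)=\chi R(\lambda)\chi$.

\begin{lemma}\label{lem:res}
Assume \eqref{P}. As a function with values in the bounded operators on $L^2$,
$R_\chi$ is $C^1$ on $\R$ and $C^2$ on $\R\backslash\{0\}$. For some $\nu_1$,
$$\|R_\chi(\lambda)\|+\|R_\chi'(\lambda)\|\lesssim\la\lambda\ra^{\nu_1},\qquad
\|R_\chi''(\lambda)\|\lesssim\la\lambda\ra^{\nu_1}\bigl(1+|\lambda|^{-1/2}\bigr).$$
\end{lemma}

\begin{proof}
The free resolvent $R^0(\lambda)$ has kernel
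$c_n|x-y|^{2-n}G(\lambda|x-y|)$, where $G(z)=z^{b}H^{(1)}_{b}(z)$ and
$b=(n-2)/2\ge1$. Near $z=0$, the functions $G$, $G'$ and $zG'''$ are bounded and
$G''=O(|\log|z||)$. By Schur's test, $R^0_\chi=\chi R^0\chi$ satisfies the
asserted bounds as a map $L^2\to H^1$, throughout
$\operatorname{Im}\lambda\ge0$.

Let $P=[-\Delta,\beta]$. In the open upper half plane,
$$\beta R(z)=R^0(z)(\beta+PR(z)),\qquad
R(\lambda)\beta=(\beta-R(\lambda)P)R^0(\lambda).$$
Insert $1=(1-\beta^2)+\beta^2$ between the two resolvents in
$R(\lambda)-R(z)=(\lambda^2-z^2)R(\lambda)R(z)$. With $W=\beta+PR_\chi(z)$, we
find
$$R_\chi(\lambda)-R_\chi(z)=(\lambda^2-z^2)R_\chi(\lambda)(1-\beta^2)R_\chi(z)
+\bigl(\beta-R_\chi(\lambda)P\bigr)\bigl(R^0_\chi(\lambda)-R^0_\chi(z)\bigr)W.$$
By continuity this persists for nonzero real $\lambda$ and $z$. It says that
$R_\chi(\lambda)(I-K_z(\lambda))=N_z(\lambda)$, where
\begin{align*}
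K_z(\lambda)&=(\lambda^2-z^2)(1-\beta^2)R_\chi(z)
-P\bigl(R^0_\chi(\lambda)-R^0_\chi(z)\bigr)W,\\
N_z(\lambda)&=R_\chi(z)+\beta\bigl(R^0_\chi(\lambda)-R^0_\chi(z)\bigr)W.
\end{align*}

First take $z=i\tau$, $0<\tau<1$. If $U=R(i\tau)\chi h$, then
$\|\nabla U\|_2^2\le\|h\|_2\|\chi U\|_2\lesssim\|h\|_2\|\nabla U\|_2$ by Hardy's
inequality. So $R_\chi(i\tau)$ and $W$ are bounded uniformly in $\tau$, and
$K_{i\tau}(\lambda)=O(\tau)$ for $|\lambda|\le\tau$. For a small fixed $\tau$,
the formula $R_\chi=N_{i\tau}(I-K_{i\tau})^{-1}$ proves the lemma on
$[-\tau,\tau]$.

Now let $z$ be real with $|z|\ge\tau$. By \eqref{P}, complex conjugation and
interior elliptic estimates, $R_\chi(z)$ and $W$ are polynomially bounded in
$z$. Since $K_z(z)=0$, we have $R_\chi=N_z(I-K_z)^{-1}$ near $\lambda=z$.
Differentiating twice at $\lambda=z$ completes the proof.
\end{proof}

For functions on $[0,T]\times\ext$, write
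$\cL_k(h)=\int_0^T(1+t)^\sigma[h]_k(t,1)\,dt$.

\begin{proposition}\label{prop:local}
Assume \eqref{P}. There is an integer $\ell_1$, independent of $k$, with the
following property. If $w$ is smooth and vanishes on $\partial\K$, and if
$\Box w$ and the Cauchy data of $w$ are supported in $\{|x|\le3/2\}$, then
$$\cL_k(w)\lesssim[w]_{k+\ell_1}(0,1)+\cL_{k+\ell_1}(\Box w),$$
uniformly in $T$.
\end{proposition}

\begin{proof}
Fix an integer $q>\nu_1+2$. By Stone's formula,
$$\chi(1+H)^{-q}\frac{\sin t\sqrt H}{\sqrt H}\chi
=\frac1{2\pi i}\int_\R\sin(t\lambda)\,
\frac{R_\chi(\lambda)-R_\chi(-\lambda)}{(1+\lambda^2)^q}\,d\lambda.$$
The same formula holds for $\cos t\sqrt H$, with $\lambda\cos(t\lambda)$ in
place of $\sin(t\lambda)$. By Lemma \ref{lem:res} we may integrate by parts
twice, so both operators have norm $O(\la t\ra^{-2})$.

Let $F=\Box w$ and $\Lambda=1-\partial_t^2$. Then $(1+H)w=\Lambda w+F$, and the
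time derivatives of $w$ also vanish on $\partial\K$. Iteration gives
$$w=(1+H)^{-q}\Lambda^qw+\sum_{l=1}^q(1+H)^{-l}\Lambda^{l-1}F.$$
The data and the forcing term of $\Lambda^qw$ are supported where $\chi=1$, so
Duhamel's formula yields
$$\|\chi w(t)\|_2\lesssim\sum_{l\le2q+1}\Bigl(\la t\ra^{-2}\|\partial_t^lw(0)\|_2
+\int_0^t\la t-\tau\ra^{-2}\|\partial_t^lF(\tau)\|_2\,d\tau
+\|\partial_t^lF(t)\|_2\Bigr).$$
We integrate this against $(1+t)^\sigma$, noting that $\la t\ra^{\sigma-2}$ is
integrable, and we do the same for $\partial_t^lw$. Local elliptic regularity
and Sobolev embedding give
$$[w]_k(t,1)\lesssim\sum_{l\le k+n+1}\|\chi\partial_t^lw(t)\|_2+[F]_{k+n}(t,1),$$
and the proposition follows.
\end{proof}

\section{Mixed Norm Decay Estimates}\label{sec:decay}

Forcing terms on $[0,T]$ will be measured by
$$S_k(F)=\int_0^T\sum_{j\ge1}(t+j)^\sigma j^\kappa[F]_k(t,j)\,dt.$$
For a function $b(t,j)$, with all norms in $t$ taken over $[0,T]$, let
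\begin{align*}
\|b\|_{(0)}&=\sum_{q\in\{1,2,\infty\}}\sup_j\,j^{\kappa-\max(1/q,\sigma)}
\|(t+j)^\sigma b\|_{L^q_t}\\
&\qquad+\bigl\|\sup_j|b|\bigr\|_{L^1_t}+\|Yb\|_{L^\infty_t}
+\mathbf 1_{n\ge5}\|Yb\|_{L^1_t},\\
\|b\|_{(1)}&=\sup_j\,j^{\kappa-\sigma}\|(t+j)^\sigma b\|_{L^1_t}
+\sup_{0\le T'\le T}\frac1{\log(2+T')}\int_0^{T'}Yb\,dt.
\end{align*}
Solutions will be measured by
$X_k(u)=\|[u]_k\|_{(0)}+\|[u']_k\|_{(1)}$. No constant below depends on $T$.

We begin in Minkowski space, with the wave generated by a source in one shell.
Let $\mu$ run over the dyadic numbers $\mu\le1$, and put
$\pi(z)=\min(1,z)^\kappa$ and
$$k_\mu(t,j,i)=j^{-\kappa}\pi(\mu j)\pi(\mu i)\sum_{\pm,\pm}\la\mu(t\pm j\pm i)\ra^{-n}.$$

\begin{lemma}\label{lem:kernel}
Let $d\in\{0,1\}$, and let $\mathfrak m(\xi)$ be homogeneous of degree $d-1$
and smooth for $\xi\ne0$. There is $L=L(n)$ such that, for
$h\in C_0^\infty(\R^n)$, $t\in\R$ and $x\in\Sigma_j$,
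$$\bigl|e^{it\sqrt{-\Delta}}\,\mathfrak m(-i\nabla)h(x)\bigr|\lesssim
\sum_{i\ge1}i^\kappa[h]_L(i)\sum_{\mu\le1}\mu^dk_\mu(t,j,i).$$
\end{lemma}

\begin{proof}
Stationary phase \cite[\S1.2]{Sogge} gives, for $z\ge0$ and
$\omega\in S^{n-1}$,
$$\int_{S^{n-1}}e^{iz\omega\cdot\theta}b(\theta)\,d\theta
=\sum_\pm e^{\pm iz}T_\pm b(z,\omega),\qquad
\|\partial_z^lT_\pm b(z,\cd)\|_{C^{l'}}\lesssim\la z\ra^{-\kappa-l}\|b\|_{C^{l''}}.$$
Here the $T_\pm$ are linear, and $l''$ depends only on $l,l',n$. Let
$\varphi\in C_0^\infty((0,\infty))$ and $x=r\omega$. Up to a constant,
$e^{it\sqrt{-\Delta}}\mathfrak m(-i\nabla)\varphi(\sqrt{-\Delta})h(x)$ equals
$$\iiiint e^{i\lambda(t+r\omega\cdot\theta-\rho\theta\cdot\theta')}
\varphi(\lambda)\lambda^{n-2+d}\mathfrak m(\theta)h(\rho\theta')\,
d\theta'\,d\theta\,d\lambda\,\rho^{n-1}d\rho.$$
Apply stationary phase in $\theta'$ and then in $\theta$. The phases that result
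are $\lambda(t\pm r\pm\rho)$. The amplitudes and their first $n$ derivatives in
$\lambda$ are $O(\la r\ra^{-\kappa}\la\rho\ra^{-\kappa}\|h(\rho\cd)\|_{C^{L_0}})$
for some $L_0=L_0(n)$. Integrate by parts $n$ times in $\lambda$ and rescale.
For any $\mu>0$, the piece with frequency cutoff $\varphi(|\xi|/\mu)$ is then
bounded by a constant times
$$\mu^{n-1+d}\int_0^\infty\la\mu r\ra^{-\kappa}\la\mu\rho\ra^{-\kappa}
\sum_{\pm,\pm}\la\mu(t\pm r\pm\rho)\ra^{-n}
\|h(\rho\cd)\|_{C^{L_0}(S^{n-1})}\,\rho^{n-1}d\rho.$$
For $\mu\le1$ we may replace $r,\rho$ by the shell indices $j,i$. Since
$n-1=2\kappa$, this gives the asserted term. For $\mu>1$, apply the bound to
$\Delta^nh$ instead, gaining $\mu^{-2n}$. The sum over $\mu>1$ is then dominated
by the term $\mu=1$, with $L=L_0+2n$.
\end{proof}

\begin{lemma}\label{lem:atoms}
For $d\in\{0,1\}$, $\tau\ge0$ and $i\ge1$,
$$\Bigl\|\sum_{\mu\le1}\mu^dk_\mu(t-\tau,j,i)\Bigr\|_{(d)}\lesssim(\tau+i)^\sigma.$$
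\end{lemma}

\begin{proof}
Fix the signs, and let $\zeta_0=t-\tau\pm i$, $\zeta=\zeta_0\pm j$ and
$h=\min(i,j)$. We shall use
\begin{equation}\label{musum}
\sum_{\mu\le1}\pi(\mu h)\mu^{-e}\lesssim
\begin{cases}h^e,&0<e<\kappa,\\ \log(2h)\lesssim h^\sigma,&e=0.\end{cases}
\end{equation}
Since $(t+j)^\sigma\lesssim(\tau+i)^\sigma+j^\sigma+\mu^{-\sigma}\la\mu\zeta\ra^\sigma$,
we have
$$j^\kappa\|(t+j)^\sigma\mu^dk_\mu\|_{L^q_t}\lesssim
\bigl((\tau+i)^\sigma+j^\sigma+\mu^{-\sigma}\bigr)\pi(\mu h)\mu^{d-1/q}.$$
If $(d,q)$ is $(0,\infty)$ or $(1,1)$, the sum over $\mu$ is
$O(((\tau+i)^\sigma+j^\sigma)h^\sigma)=O((\tau+i)^\sigma j^\sigma)$. If $d=0$
and $q\in\{1,2\}$, then $1/q+\sigma<\kappa$, and the sum is
$$O\bigl(((\tau+i)^\sigma+j^\sigma)h^{1/q}\bigr)=O\bigl((\tau+i)^\sigma j^{1/q}\bigr),$$
because $h^{1/q}\le i^\sigma j^{1/q-\sigma}$. This handles the weighted $L^q_t$
norms.

For the other norms, note that
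$j^{-\kappa}\pi(\mu j)\approx\mu^\kappa\la\mu j\ra^{-\kappa}$ and
$\la\mu\zeta_0\ra\lesssim\la\mu j\ra\la\mu\zeta\ra$. Using also
$j\le\mu^{-1}\la\mu j\ra$ and $\sum_j\la\mu\zeta\ra^{-2}\lesssim\mu^{-1}$, we
obtain
$$\sup_jk_\mu\lesssim\mu^\kappa\la\mu\zeta_0\ra^{-\kappa},\qquad
Yk_\mu\lesssim\mu^{\kappa-1}\pi(\mu i)\la\mu\zeta_0\ra^{\frac12-\kappa}.$$
As $\kappa\ge3/2$, both $\|\sup_jk_\mu\|_{L^1_t}$ and $\|Yk_\mu\|_{L^\infty_t}$
are $O(\mu^{\kappa-1})$, and
$\int_0^{T'}\mu Yk_\mu\,dt\lesssim\mu^{\kappa-1}\log(2+T')$. These bounds are
summable in $\mu$. If $n\ge5$, then $\kappa\ge2$ and
$\|Yk_\mu\|_{L^1_t}\lesssim\mu^{\kappa-2}\pi(\mu i)$. By \eqref{musum}, the sum
of these is $O(i^\sigma)$.
\end{proof}

\begin{proposition}\label{prop:free}
If $v$ is smooth on $[0,T]\times\R^n$ and has bounded support, then
\begin{equation}\label{free}
X_k(v)\lesssim\bigl\|\la x\ra^s|v'|_{k+L+n}(0,\cd)\bigr\|_2+S_{k+L}(\Box v).
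\end{equation}
\end{proposition}

\begin{proof}
By commuting with $Z$, we may take $k=0$. Write the initial position as
$v(0)=\Delta^{-1}\nabla\cdot\nabla v(0)$. Duhamel's formula then expresses $v$
through the operators of Lemma \ref{lem:kernel} with $d=0$, and $v'$ through
those with $d=1$, applied to $v'(0,\cd)$ and $\Box v(\tau,\cd)$. Lemma
\ref{lem:atoms} and Minkowski's inequality give
$$X_0(v)\lesssim\sum_ii^{\sigma+\kappa}[v']_L(0,i)+S_L(\Box v).$$
To bound the sum, use \eqref{sob}, the Schwarz inequality and $s-\sigma>1/2$.
\end{proof}

We now return to the exterior domain. Let
$$\cI_k=\bigl\|\la x\ra^{s-1}|u|_k(0,\cd)\bigr\|_2+\bigl\|\la x\ra^s|u'|_k(0,\cd)\bigr\|_2.$$

\begin{proposition}\label{prop:ext}
Assume \eqref{P}. There is an integer $\ell$, depending only on $n$ and $\K$,
such that for every $k$ and every smooth $u$ on $[0,T]\times\ext$ which has
bounded support and vanishes on $\partial\K$,
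\begin{equation}\label{main}
X_k(u)\lesssim\cI_{k+\ell}+S_{k+\ell}(\Box u).
\end{equation}
\end{proposition}

\begin{proof}
The terms with $j=1$ show that $\cL_k(h)\lesssim X_k(h)$ and
$\cL_k(h)\le S_k(h)$. If $h$ is supported in $\{|x|\le3/2\}$, then
$S_k(h)=\cL_k(h)$, and integration in $t$ gives
\begin{equation}\label{near}
X_k(h)\lesssim[h]_k(0,1)+\cL_{k+1}(h).
\end{equation}

Let $v$ solve $\Box v=\beta\Box u$ in $\R^n$, with the Cauchy data of $\beta u$.
Then $v-\beta u$ has zero data and forcing term $-[\Box,\beta]u$. So at $t=0$ the
derivatives of $v$ are controlled by those of $u$, and \eqref{free} bounds
$X_k(v)$ by the right side of \eqref{main}. The same bound holds for
$X_k(\beta v)$.

The difference $w=u-\beta v$ vanishes on $\partial\K$, and
$$\Box w=(1-\beta^2)\Box u-[\Box,\beta]v.$$
This forcing term and the data of $w$ are supported in $\{|x|\le3/2\}$. By
Proposition \ref{prop:local} and the bound for $v$, both $\cL_k(\Box w)$ and
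$\cL_k(w)$ are controlled by the right side of \eqref{main}, with a larger
$\ell$.

Finally, estimate $(1-\beta)w$ by \eqref{near} and $\beta w$ by \eqref{free}. The
forcing term $\beta\Box w+[\Box,\beta]w$ of the latter is supported in
$\{|x|\le3/2\}$. Each step has cost a number of derivatives independent of $k$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

We rely on the standard local theory, for which see \cite[\S9]{KSS} and, for the
passage to symmetric multiple speed systems, \cite[Theorem 6.1]{MS}.

\begin{theorem}\label{thm:loc}
There are $N_0$ and $\delta_0>0$ such that smooth compatible data of bounded
support, of size at most $\delta_0$ in $H^{N_0}\times H^{N_0-1}$, give a smooth
solution of \eqref{eq} on a maximal interval $[0,T_*)$. If on each bounded
subinterval of $[0,T_*)$ the sum
$\sum_{|\alpha|\le N_0}\|\partial^\alpha u(t)\|_2$ is bounded and
$\sum_{|\alpha|\le2}\|\partial^\alpha u(t)\|_\infty\le\delta_0$, then
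$T_*=\infty$. Solutions obeying the latter bound have a fixed finite speed of
propagation and are unique in backward cones. If $B=0$, no smallness is needed.
\end{theorem}

It suffices to treat data of bounded support, with bounds independent of the
support. Indeed, multiplication by $1-\beta(x/R)$ preserves compatibility and
changes \eqref{data} by at most a constant factor. The resulting solutions agree
on larger and larger cones as $R\to\infty$. Uniqueness follows from uniqueness
in cones.

Let $\ell$ be as in \eqref{main}, and put
$$k=m+1=\frac M2+3,\qquad\theta=\frac{\ell+3}{M-n-k+1},\qquad
e=\frac{3\sigma}2-\frac\sigma{2\theta}.$$
Since $\theta\to0$ as $M\to\infty$, we can fix $M\ge N_0$ so that
\begin{equation}\label{M}
k+\ell+2\le M-n,\qquad0<\theta<1,\qquad e+\kappa+2\le-3.
\end{equation}
We take $N=M+n$.

By \eqref{sob} and \eqref{data}, for $|\alpha|\le M$ the functions
$\la x\ra Z_x^\alpha f$ and $Z_x^\alpha(\nabla f,g)$ are $O(\eps)$ pointwise.
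Solving the equation for $\partial_t^2u$ and differentiating, we get
$$|u'|_M(0,\cd)\lesssim\sum_{|\alpha|\le M}
\bigl(|Z_x^\alpha\nabla f|+|Z_x^\alpha g|+|Z_x^\alpha f|^2\bigr).$$
Hence $\cI_M\lesssim\eps$.

We shall show that, for $\eps$ small,
\begin{enumerate}
\item[(i)] $T_*>1$, and $S_{k+\ell}(Q)\le C\eps^2$ when $T=1$;
\item[(ii)] if $1\le T<T_*$ and $S_{k+\ell}(Q)\le\eps$, then in fact
$S_{k+\ell}(Q)\le C\eps^2$, and moreover $X_k(u)\le C\eps$ and
$E_Z(t)\le C\eps(1+t)^2$ on $[0,T]$.
\end{enumerate}
As $S_{k+\ell}(Q)$ is continuous in $T$, the conclusions of (ii) then hold for
all $1\le T<T_*$. Theorem \ref{thm:loc} gives $T_*=\infty$, and the bound in
Theorem \ref{thmA} is part of $X_k(u)\le C\eps$.

\begin{proof}[Proof of {\rm(i)}]
Let $W(t)=\|\la x\ra^{s-1}|u|_M(t,\cd)\|_2+E_Z(t)$. By \eqref{sob},
$$[u]_{M-n}\lesssim j^{1-s-\kappa}w_j,\qquad[u']_{M-n}\lesssim j^{-\kappa}w_j,
\qquad\text{where }\sum_jw_j^2\lesssim W^2.$$
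In particular $\eta\lesssim W$ when $W\le1$. Suppose that $W\le\eps^{1/2}$ on a
subinterval $[0,t_0]$ of $[0,1]$. Then \eqref{energy} gives $E_Z\lesssim\eps$
there. Since $s\le1$, integration in $t$ bounds the other term of $W$ as well.
By continuity, $T_*>1$ and $W\lesssim\eps$ on $[0,1]$. Now \eqref{Q2} gives, for
$T=1$,
$$S_{k+\ell}(Q)\lesssim\sup_{t\le1}\sum_j
\bigl(j^{\sigma+1-s-\kappa}+j^{\sigma+\kappa+(p+1)(1-s-\kappa)}\bigr)w_j^2
\lesssim\eps^2,$$
because both exponents are negative.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Applying \eqref{main} to each component gives $X_k(u)\lesssim\eps$. By the
definition of $X_k$, it follows that $\sup\eta\lesssim\eps$ and
$\int_0^t\eta\lesssim\eps\log(2+t)$. For the last term of $\eta$, we use here the
$L^1_t$ bound on $Y[u]_k$ if $n\ge5$. If $n=4$, we use the $L^1_t$ bound on
$\sup_j[u]_k$ and the $L^\infty_t$ bound on $Y[u]_k$. Thus \eqref{energy} yields
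$$E_Z(t)\lesssim\eps(2+t)^{1+C\eps}\lesssim\eps(1+t)^2.$$
By \eqref{sob} and \eqref{hardy}, $|u|_{M-n}\lesssim E_Z$. Lemma \ref{lem:Q}
therefore gives
\begin{equation}\label{high}
[Q]_{M-n-2}(t,j)\lesssim\eps^2(1+t)^2.
\end{equation}

At low order we gain a weight. We claim that
\begin{equation}\label{low}
\int_0^T\sum_j(t+j)^{3\sigma/2}j^\kappa[Q]_{k-2}\,dt\lesssim\eps^2.
\end{equation}
To see this, use \eqref{Q2} and the following parts of $X_k(u)\lesssim\eps$:
$$\|(t+j)^\sigma[u]_k\|_{L^\infty_t}+\|(t+j)^\sigma[u']_k\|_{L^1_t}
\lesssim\eps j^{\sigma-\kappa},\qquad
\|(t+j)^\sigma[u]_k\|_{L^2_t}\lesssim\eps j^{\frac12-\kappa}.$$
The term $[u]_k[u']_k$ contributes at most $C\eps^2\sum_jj^{2\sigma-\kappa}$. If
$n\ge5$, the term $[u]_k^2$ contributes at most
$C\eps^2\sum_jj^{1-\kappa-\sigma/2}$. If $n=4$, the term $[u]_k^3$ contributes
at most $C\eps^3\sum_jj^{\sigma-2}$. Each of these series converges, which proves
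\eqref{low}.

It remains to interpolate. Cover $[0,T]$ by unit intervals $J\subset[0,T]$ with
overlap at most two, and pick $t_J\in J$. Put $b_{J,j}=\int_J[Q]_{k-2}(t,j)\,dt$,
so that $|Q|_{k-3}\lesssim b_{J,j}$ on $J\times\Sigma_j$. On this set, use the
interpolation inequality between the $C^{k-3}$ and $C^{M-n-2}$ norms. For
$j\ge2$ we work in the variables $(t,r,\omega)$, so the constant is independent
of $J$ and $j$. By \eqref{high} and the choice of $\theta$,
$$\sup_{J\times\Sigma_j}|Q|_{k+\ell}\lesssim
b_{J,j}^{1-\theta}\bigl(\eps^2(t_J+j)^2\bigr)^\theta.$$
Since $\sigma=(1-\theta)\frac{3\sigma}2+\theta e$, H\"older's inequality gives
$$S_{k+\ell}(Q)\lesssim
\Bigl(\sum_{J,j}(t_J+j)^{3\sigma/2}j^\kappa b_{J,j}\Bigr)^{1-\theta}
\Bigl(\eps^2\sum_{J,j}(t_J+j)^{e+\kappa+2}\Bigr)^\theta.$$
This is $O(\eps^2)$ by \eqref{low} and \eqref{M}, which finishes the proof of
(ii) and of Theorem \ref{thmA}.
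\end{proof}

\section{Quasimodes}\label{sec:quasi}

From now on $n\ge3$, and all speeds equal $1$. The next lemma is a real axis
counterpart of Stefanov's construction of quasimodes from resonances
\cite{Stefanov}. The control of an outgoing solution by its flux follows an idea
of Burq \cite{Burq}. We write $O(\lambda^{-\infty})$ for a quantity that is
$O(\lambda^{-l})$ for every $l$ along the sequence in question.

\begin{lemma}\label{lem:quasi}
Suppose that \eqref{P} fails. There are $R_*>0$, a sequence $\lambda\to\infty$,
and real functions $\phi=\phi_\lambda$ in the domain of every power of $H$ and
supported in $\{|x|\le R_*\}$, such that for every $l\ge 0$
\begin{equation}\label{quasi}
\|\phi\|_2=1,\qquad\|\phi\|_{H^l}\lesssim\lambda^l,\qquad
\|H^l(H-\lambda^2)\phi\|_2=O(\lambda^{-\infty}).
\end{equation}
\end{lemma}

\begin{proof}
There are $R_0\ge1$, a sequence $\lambda\to\infty$, and functions $h$ supported
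in $\{|x|\le R_0\}$ with $\|h\|_2=1$, such that $U=R(\lambda)h$ satisfies
$$\Lambda:=\|U\|_{L^2(|x|<R_1)},\qquad\Lambda^{-1}=O(\lambda^{-\infty}),
\qquad R_1=R_0+1.$$
For $r>R_0$, expand $U=r^{-\kappa}\sum\psi(r)\mathcal Y(\omega)$ in orthonormal
spherical harmonics. The coefficient $\psi$ of a harmonic of degree $l$ is a
multiple of $r^{1/2}H^{(1)}_b(\lambda r)$, where $b=l+(n-2)/2\ge1/2$. It solves
$$\psi''+(\lambda^2-V/r^2)\psi=0,\qquad V=b^2-\tfrac14\ge0.$$
The function $|\psi|^2$ is nonincreasing \cite[\S13.74]{Watson}. Denote its limit
at infinity by $|\psi_\infty|^2$. The flux
$\operatorname{Im}(\psi'\bar\psi)$ is the constant $\lambda|\psi_\infty|^2$, so
Green's formula gives
$$\lambda\sum|\psi_\infty|^2=|\operatorname{Im}\la h,U\ra|\le\Lambda.$$

Suppose first that $V\le2\lambda^2R_1^2$. The quantity
$|\psi'|^2+(\lambda^2-V/r^2)|\psi|^2$ is nondecreasing and tends to
$2\lambda^2|\psi_\infty|^2$. Hence $|\psi(r)|^2\le4|\psi_\infty|^2$ for
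$r\ge2R_1$.

Suppose next that $V>2\lambda^2R_1^2$. On $[R_0,R_1]$ we have
$(|\psi|^2)''\ge\lambda^2|\psi|^2$. As $|\psi|^2$ is nonincreasing, it follows
that $|\psi(r)|^2\ge|\psi(R_1)|^2\cosh\lambda(R_1-r)$ there. Hence
$|\psi(r)|^2\lesssim e^{-\lambda/2}\int_{R_0}^{R_1}|\psi|^2$ for $r\ge R_1$.

Summing over all harmonics,
$$\|U\|^2_{L^2(2R_1<|x|<2R_1+3)}\lesssim\Lambda+e^{-\lambda/2}\Lambda^2.$$
Let $\chi$ be a cutoff equal to $1$ for $|x|\le2R_1+1$ and to $0$ for
$|x|\ge2R_1+2$. Then $\|\chi U\|_2\ge\Lambda$, while interior elliptic estimates
give
$$\|(H-\lambda^2)\chi U\|_2\lesssim\lambda\bigl(\Lambda^{1/2}+e^{-\lambda/4}\Lambda\bigr).$$
Normalizing the real or the imaginary part of $\chi U$, we obtain a real
$\phi_0$ with $\|\phi_0\|_2=1$ and
$\|(H-\lambda^2)\phi_0\|_2=O(\lambda^{-\infty})$.

To gain regularity, take a real even Schwartz function $\gamma$ with
$\gamma(0)=1$ and $\hat\gamma$ supported in $[-1,1]$. Put
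$\Phi(\tau)=\gamma(\tau-\lambda)+\gamma(\tau+\lambda)$. By finite speed of
propagation, $\Phi(\sqrt H)$ enlarges supports by at most one unit. For
$\tau\ge0$,
$$(1+\tau)^l|\Phi(\tau)|\lesssim\lambda^l,\qquad
|\Phi(\tau)-1|\lesssim\lambda^{-1}\bigl(1+|\tau^2-\lambda^2|\bigr).$$
So $\|\Phi(\sqrt H)\phi_0\|_2\to1$, and the normalization of
$\Phi(\sqrt H)\phi_0$ satisfies \eqref{quasi}.
\end{proof}

Conversely, any $\phi$ of bounded support in the domain of $H$ satisfies
$\phi=R(\lambda)(H-\lambda^2)\phi$, so such quasimodes rule out \eqref{P}. For an
example, let $\K$ be the bowl obtained from $\{1/2\le|x|\le3/4\}$ by drilling a
narrow hole along the positive $x_n$-axis and rounding the edges. The ball
$\{|x|<1/2\}$ has the Dirichlet eigenfunctions
$$|x|^{-b}J_b(\lambda|x|)\operatorname{Re}(x_1+ix_2)^l,\qquad b=l+(n-2)/2,$$
where $\lambda/2\sim l$ is the first positive zero of $J_b$. After
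normalization, these classical whispering gallery modes are exponentially small
near the hole, because of the last factor. Cutting them off there and extending
by zero shows that \eqref{P} fails.

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

Let $\lambda$ and $\phi$ be as in Lemma \ref{lem:quasi}, and let
$\mathcal B=\{|x|\le R_*+2\}$.

\begin{proof}[Proof of {\rm(i)}]
Let $q$ be a large fixed integer, and put $\alpha=\lambda^{-q}$ and
$T=\alpha^{-3}$. We obtain compatible data by starting the construction at
$t=-1$. Set
$$u^1=\alpha\cos(t\sqrt H)\phi,\qquad u^2=\tfrac12(u^1)^2.$$
These solve the first two equations of \eqref{sys}, the second by the identity
behind Nirenberg's example \cite{Kl80}. Let $\vartheta(t)$ be smooth, vanish near
$t=-1$, and equal $1$ for $t\ge-1/2$. Let $u^3$ solve the linear Dirichlet problem
$$\Box u^3=\vartheta\,u^1(\partial_tu^1)^2=\vartheta\,\partial_tu^1\partial_tu^2$$
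with zero data at $t=-1$. On $[-1,0]$, solve the Dirichlet problem for the fourth
equation of \eqref{sys}, also with zero data at $t=-1$. Its forcing term is small
in a high Sobolev norm and vanishes near $t=-1$, so the usual iteration produces a
small smooth solution.

The Cauchy data of $(u^1,\dots,u^4)$ at $t=0$ are smooth, compatible and
supported in $\mathcal B$. For large $\lambda$, their $H^N\times H^N$ norm is at
most $\eps=\alpha\lambda^{N'}$, where $N'$ depends only on $N$ and $n$. If $q$ is
large, then $\eps\to0$ and $T\le\eps^{-3-\delta}$.

Suppose that these data have a smooth solution on $[0,T]$. By uniqueness for the
linear problem, its first three components are the functions just defined. Since
$T$ is a power of $\lambda$, \eqref{quasi} and Duhamel's formula show that
$u^1-\alpha\cos(\lambda t)\phi$ and its time derivative are
$O(\lambda^{-\infty})$ on $[0,T]$ in every Sobolev norm. Also
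$\|\Box u^3\|_2\lesssim1$, and so $\|u^3(t)\|_2\lesssim(1+t)^2$. Therefore
$y(t)=\la u^3(t),\phi\ra$ satisfies
\begin{align*}
y''+\lambda^2y&=\la u^1(\partial_tu^1)^2,\phi\ra-\la u^3,(H-\lambda^2)\phi\ra\\
&=\tfrac b4(\cos\lambda t-\cos3\lambda t)+O(\lambda^{-\infty}),\qquad
b=\alpha^3\lambda^2\int\phi^4\,dx.
\end{align*}
By \eqref{quasi} and the Schwarz inequality,
$\alpha^3\lambda^2\lesssim b\lesssim1$. As $y(0)$ and $y'(0)$ are bounded,
\begin{equation}\label{secular}
y'(t)=\tfrac18bt\cos\lambda t+O(\lambda),\qquad\text{where }bT\gtrsim\lambda^2.
\end{equation}

Fix a nonzero real $\gamma\in C_0^\infty((-1,0))$ and let
$\psi=\gamma(t-T)\phi(x)$. Multiply the fourth equation by $\psi^2$ and integrate
by parts. There is no boundary term, and we get
$$\iint\bigl(|\partial u^4|^2+(\partial_tu^3)^2\bigr)\psi^2
\le2\iint|\psi||\partial\psi||\partial u^4|
\le\iint|\partial u^4|^2\psi^2+\iint|\partial\psi|^2.$$
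Since $\phi$ is supported in a fixed ball, it follows that
$$\int\gamma(t-T)^2y'(t)^2\,dt\lesssim\iint(\partial_tu^3)^2\psi^2
\le\iint|\partial\psi|^2\lesssim\lambda^2.$$
By \eqref{secular}, the left side is at least $c\lambda^4$. This is a
contradiction for large $\lambda$.
\end{proof}

For part (ii) we use a change of variables of the type familiar from geometric
blow-up \cite{Alinhac}. It links \eqref{scal} with the semilinear equation
\begin{equation}\label{semi}
\Box w=a(w)w_t,\qquad w|_{\partial\K}=0,\qquad w(0,\cd)=0,\quad w_t(0,\cd)=w_1.
\end{equation}

\begin{lemma}\label{lem:graph}
Let $w$ be a smooth solution of \eqref{semi} on $[0,T_*)$, where $w_1$ has
bounded support and $|w_1|\le1/2$. Then the data $(0,w_1/(1+w_1))$ are compatible
for \eqref{scal}. If they have a smooth global solution $u$, then $w_t>-1$ on
$[0,T_*)$.
\end{lemma}

\begin{proof}
Suppose that two functions $u$ and $w$ are related by
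\begin{equation}\label{graph}
w(t,x)=u\bigl(t+w(t,x),x\bigr).
\end{equation}
Evaluating the derivatives of $u$ at $(t+w,x)$ and writing $J=1-u_t$, we have
\begin{equation}\label{J}
J(1+w_t)=1,
\end{equation}
as well as $w_t=u_t/J$ and $\nabla w=\nabla u/J$. Differentiating again,
$$J^3\bigl(\Box w-a(w)w_t\bigr)=(1-|\nabla u|^2)u_{tt}-2J\nabla u\cdot\nabla u_t
-J^2\Delta u-a(u)J^2u_t.$$
So \eqref{graph} carries the equation in \eqref{semi} to \eqref{scal}, and
conversely. For small $t$, the map $(t,x)\mapsto(t+w,x)$ is a diffeomorphism
which fixes the initial surface and the boundary. It defines a smooth local
solution of \eqref{scal} with the stated data, which are therefore compatible.

Now let $u$ be a global solution with these data. Fix $T_1<T_*$ and a truncated
cone $\{0\le t\le T_1,\ |x|\le\rho-t\}$, with $\rho$ so large that it contains the
support of $w$ for $t\le T_1$. Consider the set of $t_0\in[0,T_1]$ such that
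$t+w\ge0$, \eqref{graph} and \eqref{J} hold in this cone for $t\le t_0$. The set
is closed and contains $0$.

If $t_0<T_1$ belongs to it, then $J>0$ and $1+w_t>0$ up to time $t_0$, by
\eqref{J} and continuity. The implicit function theorem provides a smooth
solution $\tilde w$ of $\tilde w=u(t+\tilde w,x)$ for $t$ slightly beyond $t_0$,
with $t+\tilde w$ increasing in $t$. It vanishes on $\partial\K$, solves the
equation in \eqref{semi}, and has the same Cauchy data as $w$ at $t_0$. By
uniqueness in cones, $\tilde w=w$. The set is thus also open, so it is all of
$[0,T_1]$, and $1+w_t>0$ throughout.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
We shall choose $a$ so that, in the range of amplitudes met by the $k$-th
quasimode, \eqref{semi} is essentially a linear equation with a small negative
damping. Pass to a subsequence $(\lambda_k,\phi_k)$, $\lambda_k\ge2$, so sparse
that, with $\tau_k=\lambda_k^{-3k-3}$ and $\delta_k=\tau_k^k$,
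\begin{equation}\label{sparse}
\|(H-\lambda_k^2)\phi_k\|_2\le\delta_k^3,\qquad
\lambda_k^{-1/(n+3)}\le\tau_{k-1}/4.
\end{equation}
Let $\vartheta$ be smooth and even, with $0\le\vartheta\le1$, equal to $0$ on
$[-\frac12,\frac12]$ and to $1$ outside $(-1,1)$. Define
$$a(w)=\sum_{k\ge1}(\delta_k-\delta_{k+1})\vartheta(w/\tau_k),\qquad
G(w)=\int_0^wa.$$
The series converges in every $C^l$, since $\delta_k\tau_k^{-l}=\tau_k^{k-l}$. So
$a$ is smooth, even, and vanishes to infinite order at $0$. For
$|w|\le\tau_{k-1}/2$ we have $0\le a(w)\le\delta_k$, and $a(w)=\delta_k$ if also
$|w|\ge\tau_k$. Consequently
\begin{equation}\label{G}
|G(w)|\le\delta_k|w|,\qquad|G(w)-\delta_kw|\le\delta_k\tau_k,
\qquad\text{for }|w|\le\tau_{k-1}/2.
\end{equation}

Fix a large $k$ and drop it from $\lambda,\phi,\tau,\delta$. The constants in the
quantitative bounds below do not depend on $k$. Let $w_1=\lambda^{-k}\phi$. Since
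$a$ is flat at $0$ and $w(0,\cd)=0$, the compatibility conditions for
\eqref{semi} are those of the linear equation, and they hold. Let $w$ be the
maximal smooth solution, on $[0,T_*)$. As $a$ is even, $-w$ is the solution with
velocity $-w_1$. The two sets of data
$$\bigl(0,\ \pm w_1/(1\pm w_1)\bigr)$$
are compatible for \eqref{scal}, and by \eqref{quasi} they tend to $0$ in
$C^\infty$ as $k\to\infty$. We claim that at least one of them has no smooth
global solution. If both had one, Lemma \ref{lem:graph} would give
\begin{equation}\label{wt}
|w_t|<1\quad\text{on }[0,T_*).
\end{equation}
We shall derive a contradiction from \eqref{wt}.

First, $T_*=\infty$. Otherwise $w$ is bounded, by \eqref{wt}. For
$T_*/2\le t<T_*$, Moser's inequality on $[0,t]\times\ext$ then bounds the
space-time $H^l$ norm of $\Box w=\partial_tG(w)$ by the space-time $H^{l+1}$ norm
of $w$. The energy inequality for $\partial_t^jw$, $j\le l$, and elliptic
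regularity give
$$\sum_{|\alpha|\le l+1}\|\partial^\alpha w(t)\|_2^2\le C'+C'\int_0^t
\sum_{|\alpha|\le l+1}\|\partial^\alpha w(t')\|_2^2\,dt'$$
for some $C'$ independent of $t$. By Gronwall's inequality and Theorem
\ref{thm:loc}, the solution extends beyond $T_*$.

Next, define $T$ by $e^{\delta T}=\lambda^{2k+1}$, and let
$$y(t)=\lambda^{-k}\omega^{-1}e^{\delta t/2}\sin\omega t,\qquad
\omega=\sqrt{\lambda^2-\delta^2/4}.$$
Then $y''-\delta y'+\lambda^2y=0$, and $|y|\lesssim\lambda^{-1/2}$ on $[0,T]$.
Suppose that $|w|\le\tau_{k-1}/2$ on $[0,t_0]$, where $t_0\le T$. The error
$z=w-y\phi$ has zero data. Its time integral $V=\int_0^tz$ also has zero data,
and it solves
$$V_{tt}+HV=G(w)-\delta y\phi-\Bigl(\int_0^ty\Bigr)(H-\lambda^2)\phi.$$
Use the first bound of \eqref{G} for $|x|>R_*$, where $w=z$, and the second for
$|x|\le R_*$. This gives
$$|G(w)-\delta y\phi|\le\delta|z|+\delta\tau\mathbf 1_{|x|\le R_*}.$$
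Moreover $T\delta^3=(2k+1)(\log\lambda)\delta^2\le\delta\tau$. So the energy
inequality for $V$ and \eqref{sparse} yield
$\|z(t)\|_2\le\int_0^t(\delta\|z\|_2+C\delta\tau)$. Hence
\begin{equation}\label{err}
\|z(t)\|_2\lesssim\tau e^{\delta T}\le\lambda^{-2},\qquad
\|w(t)\|_2\lesssim\lambda^{-1/2},\qquad t\le t_0.
\end{equation}

We now improve the pointwise bound. Let $h=\lambda^{-1/(n+2)}$. For $t\le h$,
\eqref{wt} gives $|w|\le h$. For $h\le t\le t_0$, let
$\bar w=h^{-1}\int_{t-h}^tw$. Then $|w-\bar w|\le h$ and
$$\Delta\bar w=h^{-1}\bigl[w_t-G(w)\bigr]_{t-h}^t=O(h^{-1}).$$
Since $\bar w$ vanishes on $\partial\K$, the extension of $|\bar w|$ by zero
satisfies $\Delta|\bar w|\ge-C/h$ in $\R^n$. The mean value inequality on balls
of radius $h$ and \eqref{err} give
$$|\bar w|\lesssim h^{-n/2}\lambda^{-1/2}+h=2h.$$
Thus $|w|\le C\lambda^{-1/(n+2)}\le\tau_{k-1}/4$ on $[0,t_0]$, by \eqref{sparse},
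if $k$ is large. By continuity we may take $t_0=T$.

Finally, \eqref{err} shows that $\la w,\phi\ra=y+O(\lambda^{-2})$ on $[0,T]$. On
the last period $[T-2\pi/\omega,T]$, this function has oscillation at least
$c\lambda^{-1/2}$. But \eqref{wt} gives
$|\partial_t\la w,\phi\ra|\le\|\phi\|_1\lesssim1$, so the oscillation is
$O(\lambda^{-1})$. This contradiction proves the claim for all large $k$, and with
it Theorem \ref{thmB}.
\end{proof}

Corollary \ref{cor} follows at once from Theorems \ref{thmA} and \ref{thmB}, since
for data supported in $\mathcal B$ the norm in \eqref{data} is controlled by the
$H^{N+1}\times H^N$ norm.

\end{document}
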